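\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stmt}[thm]{Statement}
\newtheorem{openQuestion}{Open Question}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\ltT}{<_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MIN}{\mathsf{MIN}}
\newcommand{\GAP}{\mathsf{GAP}}

\title{The typicality of minimal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Turing degree is a minimal cover if it lies strictly above some degree with nothing in between. We prove that every $2$-random degree is a minimal cover of a $2$-random degree. In particular, the minimal covers have measure~$1$, which answers a question of Barmpalias, Day and Lewis-Pye. It follows that Spector's theorem on the non-density of the Turing degrees admits random solutions, even though a random set computes no minimal degree.
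\end{abstract}

\maketitle

\section{Introduction}

Some mathematical objects have to be built with care, while others can be found by picking a typical point. In Cantor space, the second method has two standard forms, measure and category, calibrated by $n$-randomness and $n$-genericity. Astor, Bienvenu, Dzhafarov, Patey, Shafer, Solomon and Westrick~\cite{ABD} asked how far the consequences of typicality can reach. They sorted the reverse mathematics zoo according to which problems a typical oracle can solve, and found very few.

One of the oldest test cases comes from the Turing degrees. A set $X$ is a \emph{minimal cover} of $Y$ if $Y\ltT X$ and there is no $V$ with $Y\ltT V\ltT X$. Spector~\cite{Spector} proved that every set has a minimal cover, so the degrees are not dense. His proof repeatedly thins out a perfect tree, and a typical oracle cannot do this work.

\begin{thm}[Martin, see \cite{Jockusch80}; Paris~\cite{Paris}]\label{thm:MP}
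For every $Y$, the class of all $Z$ such that $Y\oplus Z$ computes a minimal cover of $Y$ is meager and null.
\end{thm}

A typical set might still be a minimal cover of a set that depends on it. For category, this was established in 1993.

\begin{thm}[Kumabe~\cite{Kumabe}]\label{thm:Kumabe}
For $n\ge2$, every $n$-generic degree is a minimal cover of an $n$-generic degree.
\end{thm}

What happens for measure? Barmpalias, Day and Lewis-Pye~\cite{BDL} compared random and generic degrees across the classical order-theoretic properties, and asked for the measure of the minimal covers. To our knowledge, the question has remained open. There is a cone of minimal covers~\cite{Jockusch73}, but nontrivial cones are null. The known results on random degrees point away from minimality: a $2$-random set is c.e.\ in a set of strictly smaller degree~\cite{Kurtz,Kautz}, and every noncomputable set below it computes a $1$-generic~\cite{BDL}. We show that the measure is nevertheless~$1$.

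\begin{thm}\label{thm:intro}
For $n\ge2$, every $n$-random degree is a minimal cover of an $n$-random degree. In particular, almost every Turing degree is a minimal cover.
\end{thm}

The proof builds a computable probability measure on pairs $(Y,W)$. The set $Y$ supplies the coin flips for a finite injury construction of a perfect tree, and $W$ is a random path through this tree. For the measure to be computable, each step must preserve the distribution of paths on average. We therefore cannot \emph{choose} splittings, as Spector does. We have to \emph{sample} them. When sampling finds no splittings, we compute by majority vote, and the main difficulty is that later steps could overturn the vote. We arrange that the squares of the masses moved by all steps have a bounded sum, and deduce that the vote is overturned only finitely often.

Several ingredients are classical. Splitting trees are due to Spector, and moving them by injury goes back to full approximation constructions such as that of Yates~\cite{Yates}. The majority vote is due to Sacks~\cite{Sacks}. The passage from a computable measure to the uniform one is due to Levin~\cite{ZL} and Kautz~\cite{Kautz}.

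In Section~\ref{sec:framework}, we give the construction and prove the main theorem. Section~\ref{sec:variants} discusses relativization and the amount of randomness needed. Sections~\ref{sec:random} and~\ref{sec:rm} contain applications to the random degrees and to the classification of~\cite{ABD}. We end with a summary and two questions.

\section{Framework}\label{sec:framework}

Section~\ref{sec:trees} fixes notation and introduces trees with their measures. Section~\ref{sec:construction} describes the random tree, and Section~\ref{sec:transfer} turns it into a computable measure. In Section~\ref{sec:main}, we prove that a random path gives a minimal cover.

\subsection{Randomness and Trees}\label{sec:trees}

Strings are binary, $\preceq$ is the prefix relation, $[\sigma]$ is the class of sets extending $\sigma$, and $\mu$ is the uniform measure. A set is \emph{$n$-random} if it avoids $\bigcap_k\mathcal U_k$ whenever the classes $\mathcal U_k$ are uniformly $\Sigma^0_n$ and $\mu(\mathcal U_k)\le2^{-k}$. We use three standard facts; see \cite[Chapters 6 and 7]{DH}.
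\begin{enumerate}
\item[(R1)] If the classes $\mathcal D_k$ are uniformly $\Sigma^0_1$ and $\sum_k\mu(\mathcal D_k)<\infty$, then a $1$-random set lies in only finitely many of them.
\item[(R2)] A $2$-random set lies in no null $\Pi^0_2$ class.
\item[(R3)] A set is $n$-random if and only if it is $1$-random relative to $\emptyset^{(n-1)}$.
\end{enumerate}

Let $(\Phi_e)_{e\in\omega}$ list the $\{0,1\}$-valued Turing functionals with two oracles. We write $\Phi_{e,t}(Y,W)$ for the longest initial segment of the output, of length at most $t$, that is computed in $t$ steps from $Y\uh t$ and $W\uh t$. Here $W$ may be replaced by a string of length at least~$t$.

\begin{defn}
A \emph{tree} is a family of strings, called \emph{nodes}, arranged by depth. The only node of depth $0$ is the empty string. The \emph{children} of a node are finitely many, and at least two, pairwise incompatible extensions of it. A \emph{path} is a set that extends a node of every depth.

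The root has \emph{weight} $1$, and the weight $\wt(\eta)$ of a node $\eta$ is divided equally among its children. The \emph{measure of the tree} is the probability measure on its paths that gives mass $\wt(\eta)$ to each $[\eta]$.
\end{defn}

A node of depth $j$ has length at least $j$ and weight at most $2^{-j}$. Thus the measure of a tree is atomless, and its value on $[w]$ is determined by the nodes of depth at most~$|w|$.

We need some computable sequences of constants. Let $\delta_j=2^{-j-1}$ and $R_0=1$. Given $R_j$, let $b_j\ge1$ be least such that
\begin{equation}\label{eq:b}
R_j\,(1-\delta_j^2)^{b_j}\le\delta_j,
\end{equation}
and put $a_j=(j+1)b_j$ and $R_{j+1}=(a_j+1)R_j$. Having defined these for all $j$, let $M_j$ be the least power of $2$ such that
\begin{equation}\label{eq:M}
M_j\ge 2^{j+1}a_{j+1}R_{j+1},
\end{equation}
and put $N_j=M_j\,\delta_j^{-a_j}$. A node of depth $j$ will start with $N_j$ children, act at most $a_j$ times, and always keep at least $M_j$ children.

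\begin{defn}
A node is \emph{standard} if it and all its descendants have the following property: the children of such a node $\eta$, of depth $j$, are the $N_j$ extensions of $\eta$ by $\log_2N_j$ bits.
\end{defn}

If $\eta$ is standard, then on $[\eta]$ the measure of the tree is a multiple of~$\mu$.

\subsection{The construction}\label{sec:construction}

Given any set $Y$, we compute trees $T_0,T_1,\dots$ with measures $\pi_0,\pi_1,\dots$, using the bits of $Y$ as coin flips. The tree $T_t$ depends only on the prefix $y_t$ of $Y$ read before stage $t$, and $|y_t|\ge t$. Each $T_t$ has only finitely many nonstandard nodes, and the number of children of each node is a power of~$2$.

Nodes are created and deleted as the construction proceeds. While it exists, a node records its past actions and may receive \emph{marks} $e\in\omega$. A newly created node has no past actions and no marks, even if the same string was used before. We start with the tree $T_0$ whose root is standard.

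At stage $t$, compute a number $L_t\ge t$ that bounds the lengths of the nodes of $T_t$ of depth at most $t+1$, and such that $\pi_t$ is a multiple of $\mu$ on every cylinder of length~$L_t$.

\begin{defn}
Let $\eta$ be a node of $T_t$ of depth $j\le t$ with $N$ children, and let $e\le j$.
\begin{itemize}
\item A \emph{sample} at $\eta$ consists of one string $u_c\succeq c$ of length $L_t$ for each child $c$ of $\eta$. The strings are drawn independently, and $u_c=u$ has probability $\pi_t([u])/\pi_t([c])$.
\item The sample is \emph{$e$-good} if there are $\delta_jN$ children $c$ for which the outputs $\Phi_{e,t}(Y,u_c)$ are pairwise incompatible.
\item The node $\eta$ \emph{requires attention for $e$} if it is not marked $e$, it has acted for $e$ fewer than $b_j$ times, and a sample at $\eta$ is $e$-good with probability greater than~$\delta_j$.
\end{itemize}
\end{defn}

These conditions are decidable from $y_t$. If no node requires attention, let $T_{t+1}=T_t$. Otherwise, take a pair $(\eta,e)$ such that $\eta$ requires attention for $e$ and has least possible depth, breaking ties computably. Then $\eta$ \emph{acts for $e$}, as follows.
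\begin{enumerate}
\item Draw a sample at $\eta$.
\item Divide its $N$ strings into $1/\delta_j$ blocks of size $\delta_jN$, by a fixed computable rule. If the sample is $e$-good, make sure that the strings in the first block have pairwise incompatible outputs.
\item Draw one of the blocks uniformly at random.
\item Delete all proper descendants of $\eta$. Make the strings in the chosen block the children of $\eta$, as new standard nodes.
\item If the sample was $e$-good and the first block was drawn, mark $\eta$ with $e$.
\end{enumerate}

A node of depth $j$ acts at most $a_j$ times, and each action multiplies its number of children by $\delta_j$. So this number is always a power of $2$ between $M_j$ and $N_j$, and step~(2) makes sense. All probabilities involved are dyadic rationals. We can therefore make the draws by reading the next bits of $Y$, in a number computable from $y_t$. We read at least one bit at every stage. This completes the construction.

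Let $m_t$ be the weight of the node that acts at stage $t$, with $m_t=0$ if there is none. Call a node \emph{permanent} if it is never deleted. The first lemma holds whatever the outcome of the draws.

\begin{lemma}\label{lem:finite}
Let $Y$ be any set.
\begin{enumerate}
\item Only finitely many nodes of depth $j$ are ever created, and their total weight is at most $R_j$.
\item $\sum_t m_t^2\le a_0+1$.
\item The permanent nodes form a tree. Its measure $\pi^Y$ satisfies $\pi_t(\mathcal C)=\pi^Y(\mathcal C)$ for each clopen class $\mathcal C$ and all sufficiently large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight of a node does not change while it exists, since it is deleted as soon as one of its proper ancestors acts. A node $\eta$ of depth $j$ has at most $a_j+1$ successive sets of children, each finite and of total weight $\wt(\eta)$. This gives (1) by induction.

A node of depth $j\ge1$ has weight at most $1/M_{j-1}$. By (1) and \eqref{eq:M}, the actions at depth $j$ contribute at most $a_jR_j/M_{j-1}\le2^{-j}$ to the sum in (2). The root contributes at most~$a_0$.

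By (1), there are finitely many actions at each depth. Hence, for each $j$, the part of $T_t$ of depth at most $j$ is eventually constant. This gives (3).
\end{proof}

From now on, probabilities and expectations refer to $Y$ distributed according to $\mu$. The next lemma says that the measures $\pi_t$ form a martingale with small steps.

\begin{lemma}\label{lem:martingale}
Fix the prefix $y_t$ and a clopen class $\mathcal C$. Then
\[
\E\bigl[\pi_{t+1}(\mathcal C)\mid y_t\bigr]=\pi_t(\mathcal C)
\qquad\text{and}\qquad
|\pi_{t+1}(\mathcal C)-\pi_t(\mathcal C)|\le m_t .
\]
\end{lemma}

\begin{proof}
We may assume that a node $\eta$ acts, of depth $j$ and with $N$ children. The two measures agree outside $[\eta]$ and both give $[\eta]$ mass $m_t$, which proves the inequality.

Given the sample, each $u_c$ is retained with probability $\delta_j$. It then receives mass $m_t/(\delta_jN)$, spread uniformly over $[u_c]$. Since $\pi_t$ is a multiple of $\mu$ on each cylinder of length $L_t$, the expected value of $\mu(\mathcal C\mid[u_c])$ is $\pi_t(\mathcal C\mid[c])$. Thus
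\[
\E\bigl[\pi_{t+1}(\mathcal C\cap[\eta])\mid y_t\bigr]
=\sum_c\frac{m_t}{N}\,\pi_t(\mathcal C\mid[c])=\pi_t(\mathcal C\cap[\eta]).\qedhere
\]
\end{proof}

\subsection{A computable measure on pairs}\label{sec:transfer}

Identify pairs $(Y,W)$ with sets $Y\oplus W$. Let $\nu$ be the distribution obtained by drawing $Y$ according to $\mu$ and then $W$ according to $\pi^Y$:
\[
\nu(\mathcal A)=\int\pi^Y\bigl(\{W:Y\oplus W\in\mathcal A\}\bigr)\,d\mu(Y).
\]
By Lemma~\ref{lem:finite}(3), Lemma~\ref{lem:martingale} and bounded convergence,
\begin{equation}\label{eq:nu}
\nu([y_t]\times[w])=2^{-|y_t|}\,\pi_t([w]).
\end{equation}
For each $t$, the possible prefixes $y_t$ partition Cantor space into finitely many cylinders of length at least $t$. So the $\nu$-measure of any cylinder is a dyadic rational that we can compute. The first marginal of $\nu$ is $\mu$, so $\nu$ is atomless.

We include a proof of the case of the Levin--Kautz correspondence that we need.

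\begin{lemma}\label{lem:transfer}
There is a Turing functional $\Gamma$ such that $\nu$ is the image of $\mu$ under $\Gamma$, and the following hold for every noncomputable $X$.
\begin{enumerate}
\item $\Gamma(X)$ is total, and $\Gamma(X)\eqT X$.
\item If $\Gamma(X)=Y\oplus W$, then $W$ is a path through each tree $T_t$ built from $Y$.
\item If $X$ is $n$-random, then $\Gamma(X)\notin\bigcap_k\mathcal U_k$ whenever the classes $\mathcal U_k$ are uniformly $\Sigma^0_n$ and $\nu(\mathcal U_k)\le2^{-k}$.
\item If $X$ is $2$-random, then $\Gamma(X)$ lies in no $\nu$-null $\Pi^0_2$ class.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign to each string $\sigma$ a half-open interval $I_\sigma$ of length $\nu([\sigma])$, so that the empty string receives $[0,1)$, and $I_{\sigma0}$ and $I_{\sigma1}$ partition $I_\sigma$. The endpoints are computable dyadic rationals. Let $\Gamma(X)$ be the sequence $Z$ such that the real $0.X$ lies in the interior of every $I_{Z\uh i}$. This is defined, and uniformly computable from $X$, whenever $0.X$ is not dyadic. By construction, $\Gamma$ sends $\mu$ to $\nu$. Since $\nu$ is atomless, the intervals $I_{Z\uh i}$ shrink to $0.X$, which gives (1).

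Every cylinder containing $\Gamma(X)$ has positive $\nu$-measure. By \eqref{eq:nu}, we get $\pi_t([W\uh i])>0$ for all $t$ and $i$, which gives (2).

Finally, $\Gamma$ is total outside a countable class of computable sets. Outside that class, the preimage of a $\Sigma^0_n$ or $\Pi^0_n$ class agrees with a class of the same complexity, uniformly. So (3) follows from the definition of $n$-randomness, and (4) from (R2).
\end{proof}

\subsection{Main Theorem}\label{sec:main}

Let $\Theta(X)$ be the first component of $\Gamma(X)$. The functional $\Theta$ preserves $\mu$. By Lemma~\ref{lem:transfer}(3), applied to classes that depend only on the first component, it sends $n$-random sets to $n$-random sets. Theorem~\ref{thm:intro} is therefore a consequence of the following.

\begin{thm}\label{thm:main}
Every $2$-random set $X$ is a minimal cover of $\Theta(X)$.
\end{thm}

Writing $\Gamma(X)=Y\oplus W$, we must show that a set $V=\Phi_e(Y,W)$ either is computable from $Y$, or computes $W$ together with $Y$. Which case occurs depends on how much mass $V$ attracts.

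For the rest of this section, fix $e$. Given $Y$, put
\[
\mathcal O_t(\sigma)=\{W:\sigma\preceq\Phi_{e,t}(Y,W)\},
\qquad p_t(\sigma)=\pi_t(\mathcal O_t(\sigma)).
\]
The clopen class $\mathcal O_t(\sigma)$ and the rational $p_t(\sigma)$ are computable from $y_t$. The class grows with $t$ and shrinks when $\sigma$ is extended. Incompatible strings give disjoint classes.

\begin{defn}
A set $V$ is \emph{heavy} for $Y$ if $\inf_\ell\limsup_t p_t(V\uh\ell)>0$, and \emph{light} for $Y$ otherwise.
\end{defn}

We first treat the heavy case. This is where the bound on $\sum_tm_t^2$ is used.

\begin{lemma}\label{lem:heavy}
If $Y$ is $1$-random and $V$ is heavy for $Y$, then $V\leT Y$.
\end{lemma}

\begin{proof}
Choose a rational $q$ with
\[
q<\inf_\ell\limsup_tp_t(V\uh\ell)<3q/2 .
\]
Then choose $\rho\prec V$ and a stage $s$ such that $p_t(\rho)<3q/2$ for all $t\ge s$.

With $q$, $\rho$ and $s$ fixed, the following procedure makes sense for an arbitrary oracle in place of $Y$. A string $\sigma\succeq\rho$ is \emph{elected} at a stage $t\ge s$ if $p_t(\sigma)>q$. Only finitely many strings are elected at a given stage. If there are any, the longest one is the \emph{leader}, with ties broken lexicographically. The first leader is a \emph{record}, and a later leader is a record if it is not a prefix of the latest record. Let $\sigma_0,\sigma_1,\dots$ be the records and $t_0<t_1<\cdots$ their stages, with $t_n=\infty$ if there is no $n$th record. Put $\mathcal C_n=\mathcal O_{t_n}(\sigma_n)$.

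Let $\mathcal D_n$ be the class of oracles for which $t_{n+1}<\infty$ and
\[
\pi_{t_{n+1}}(\mathcal C_n)\le\pi_{t_n}(\mathcal C_n)-q/2 .
\]
These classes are uniformly $\Sigma^0_1$. To bound their measure, consider
\[
S_n=\sum_t\mathbf 1[t_n\le t<t_{n+1}]\,\bigl(\pi_{t+1}(\mathcal C_n)-\pi_t(\mathcal C_n)\bigr).
\]
The prefix $y_t$ determines whether $t_n\le t<t_{n+1}$, and if so it determines $\mathcal C_n$. By Lemma~\ref{lem:martingale}, the summands are martingale differences, hence orthogonal. By Lemma~\ref{lem:finite}(2) the series converges in $L^2$, and
\[
\E\bigl[S_n^2\bigr]\le\E\Bigl[\sum_{t_n\le t<t_{n+1}}m_t^2\Bigr].
\]
On $\mathcal D_n$ we have $S_n\le-q/2$. By Chebyshev's inequality and Lemma~\ref{lem:finite}(2),
\[
\sum_n\mu(\mathcal D_n)\le\frac4{q^2}\,\E\Bigl[\sum_tm_t^2\Bigr]\le\frac{4(a_0+1)}{q^2}.
\]
By (R1), our set $Y$ lies in only finitely many $\mathcal D_n$.

Now run the procedure on $Y$. Strings elected at the same stage are compatible, since $p_t(\rho)<2q$. Each $V\uh\ell$ with $\ell\ge|\rho|$ is elected at infinitely many stages. So the leaders have unbounded length, and there are infinitely many records.

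Suppose that $\sigma_n$ and $\sigma_{n+1}$ are incompatible. Then $\mathcal C_n$ and $\mathcal C_{n+1}$ are disjoint subclasses of $\mathcal O_{t_{n+1}}(\rho)$, so
\[
\pi_{t_{n+1}}(\mathcal C_n)<3q/2-q=q/2 .
\]
As $\pi_{t_n}(\mathcal C_n)>q$, we get $Y\in\mathcal D_n$. Hence there is an $n_0$ such that $\sigma_{n_0}\prec\sigma_{n_0+1}\prec\cdots$. The union $V^*$ of these strings is computable from $Y$. Every string elected after stage $t_{n_0}$ is a prefix of one of these records, hence of $V^*$. This applies to arbitrarily long prefixes of $V$, so $V=V^*$.
\end{proof}

In the light case, we will show that almost all permanent nodes along $W$ are marked $e$. The next lemma explains why this suffices.

\begin{lemma}\label{lem:decode}
Suppose that $W$ is a path through every $T_t$ and that $V=\Phi_e(Y,W)$ is total. Let $\eta_j$ be the permanent node of depth $j$ that $W$ extends. If all but finitely many $\eta_j$ are eventually marked $e$, then $W\leT Y\oplus V$.
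\end{lemma}

\begin{proof}
Let $\eta$ be a node that was marked $e$ at stage $r$. Immediately afterwards, its children $u$ have pairwise incompatible outputs $\Phi_{e,r}(Y,u)$. This remains true for as long as $\eta$ exists, because each action of $\eta$ replaces its children by extensions of distinct children. If $\eta\prec W$, then at any such later stage $W$ extends some child $u$ of $\eta$. This $u$ is the only child with $\Phi_{e,r}(Y,u)\prec V$, so it can be found from $Y\oplus V$.

Fix $j_0$ such that $\eta_j$ is eventually marked $e$ for all $j\ge j_0$. At each stage $t$ after the creation of $\eta_{j_0}$, start at $\eta_{j_0}$ and descend in $T_t$ by the rule above, stopping at the first node that is not marked $e$. Every node reached is a prefix of $W$, whether or not it is permanent. The depth reached tends to infinity with $t$. This computes~$W$.
\end{proof}

It remains to build a test that captures the unmarked nodes. For $j\ge e$, let $\mathcal B_j$ be the class of all $Y\oplus W$ for which there are a stage $s$, a node $\eta\prec W$ of depth $j$ in $T_s$, and a string $\sigma$ with $W\in\mathcal O_s(\sigma)$, such that for all $t\ge s$:
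\begin{itemize}
\item $\eta$ has not been deleted and has not been marked $e$ by stage $t$;
\item $p_t(\sigma)\le\wt(\eta)/N_j$.
\end{itemize}
The classes $\mathcal B_j$ are uniformly $\Sigma^0_2$.

\begin{lemma}\label{lem:light}
For every $j\ge e$, we have $\nu(\mathcal B_j)\le5\delta_j$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_j$ and $\mathcal B^Y=\{W:Y\oplus W\in\mathcal B_j\}$. Call a node of depth $j$ \emph{exhausted} if it acts $b_j$ times for $e$ and is never marked $e$.

Given the past, an action for $e$ draws an $e$-good sample with probability greater than $\delta$, and then draws the first block with probability $\delta$. So, conditionally on the history up to its creation, a node becomes exhausted with probability at most $(1-\delta^2)^{b_j}$. Its weight is known when it is created. By Lemma~\ref{lem:finite}(1) and \eqref{eq:b}, the expected total weight of the exhausted nodes of depth $j$ is at most $\delta$.

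The class $\mathcal B^Y$ is covered by the cylinders of the permanent nodes of depth $j$ that are never marked $e$. It is therefore enough to prove the following, for every $Y$ and every such node $\eta$ that is not exhausted:
\begin{equation}\label{eq:claim}
\pi^Y(\mathcal B^Y\cap[\eta])\le4\delta\,\wt(\eta).
\end{equation}

Let $N\le N_j$ be the final number of children of $\eta$. Consider the strings $\sigma$ such that $p_t(\sigma)\le\wt(\eta)/N_j$ for all large $t$, and let $\tau_0,\tau_1,\dots$ be the $\preceq$-minimal ones. They are pairwise incompatible, and
\[
\mathcal B^Y\cap[\eta]\subseteq\bigcup_k\bigcup_s\mathcal O_s(\tau_k).
\]
Suppose that \eqref{eq:claim} fails. Then there are a stage $s$ and a finite set $F$ such that the numbers
\[
x_k=\frac{\pi^Y(\mathcal O_s(\tau_k)\cap[\eta])}{\wt(\eta)}\qquad(k\in F)
\]
have sum greater than $4\delta$. For large $t$, Lemma~\ref{lem:finite}(3) gives
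\[
\pi^Y(\mathcal O_s(\tau_k))=\pi_t(\mathcal O_s(\tau_k))\le p_t(\tau_k)\le\wt(\eta)/N,
\]
so $Nx_k\le1$.

Take $t\ge\max(s,j)$ so large that $\eta$ already exists, no node of depth at most $j$ acts at any stage from $t$ on, and $\pi_t$ agrees with $\pi^Y$ on $\mathcal O_s(\tau_k)\cap[c]$ for all $k\in F$ and all children $c$ of $\eta$. Consider a sample at $\eta$ at stage $t$. Let $x_{c,k}$ be the probability that $[u_c]\subseteq\mathcal O_s(\tau_k)$, so that $\sum_cx_{c,k}=Nx_k$. Say that $k$ is \emph{hit} if this inclusion holds for some $c$. By independence, and since $Nx_k\le 1$,
\[
\Pr[k\text{ is hit}]=1-\prod_c(1-x_{c,k})\ge1-\exp(-Nx_k)\ge Nx_k/2 .
\]
The number $H$ of indices in $F$ that are hit thus satisfies $\E[H]>2\delta N$. The classes $\mathcal O_s(\tau_k)$ are disjoint, so $H\le N$. It follows that $\Pr[H\ge\delta N]>\delta$.

Strings of the sample that hit different indices have incompatible outputs. So the sample is $e$-good whenever $H\ge\delta N$. Since $\eta$ is neither marked $e$ nor exhausted, it requires attention for $e$ at stage $t$. Some node of depth at most $j$ then acts at stage $t$, contrary to the choice of~$t$.
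\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be $2$-random and let $Y\oplus W=\Gamma(X)$. Then $X\eqT Y\oplus W$, and $Y=\Theta(X)$ is $2$-random.

For each Turing functional $\Psi$, the class of pairs $(Y_0,W_0)$ with $\Psi(Y_0)=W_0$ is $\Pi^0_2$. It is $\nu$-null, because every $\pi^{Y_0}$ is atomless. By Lemma~\ref{lem:transfer}(4), $Y$ does not compute $W$. Hence $Y\ltT X$.

Now let $Y\leT V\leT X$, and fix $e$ with $V=\Phi_e(Y,W)$. If $V$ is heavy for $Y$, then $V\leT Y$ by Lemma~\ref{lem:heavy}.

Suppose that $V$ is light for $Y$. By Lemma~\ref{lem:transfer}(2), $W$ is a path through every $T_t$, so it extends a permanent node $\eta_j$ of each depth $j$. If $j\ge e$ and $\eta_j$ is never marked $e$, then $Y\oplus W\in\mathcal B_j$. Indeed, it suffices to take $\sigma\prec V$ with $\limsup_tp_t(\sigma)<\wt(\eta_j)/N_j$, and then $s$ large enough.

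By Lemma~\ref{lem:light}, the uniformly $\Sigma^0_2$ classes $\bigcup_{j\ge e+k+3}\mathcal B_j$ have $\nu$-measure at most $2^{-k}$. By Lemma~\ref{lem:transfer}(3), $Y\oplus W$ lies in only finitely many $\mathcal B_j$. So all but finitely many $\eta_j$ are marked $e$, and Lemma~\ref{lem:decode} gives $W\leT Y\oplus V$. Therefore $V\eqT X$.
\end{proof}

\section{Analysis and Variants}\label{sec:variants}

Giving an extra oracle $A$ to the construction and to all functionals and tests changes nothing in Section~\ref{sec:framework}. We obtain an $A$-computable functional $\Theta^A$ with the following property.

\begin{thm}\label{thm:rel}
If $X$ is $2$-random relative to $A$, then $A\oplus X$ is a minimal cover of $A\oplus\Theta^A(X)$.
\end{thm}

The bound $n\ge2$ in Theorem~\ref{thm:intro} is the best possible. The degree $\mathbf 0'$ contains a $1$-random set, namely Chaitin's $\Omega$, and $\mathbf 0'$ is not a minimal cover by Jockusch and Soare~\cite{JS}.

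\begin{rem}
There is no conflict with Theorem~\ref{thm:MP}. That theorem concerns an oracle drawn independently of $Y$, whereas our $W$ is drawn from $\pi^Y$. Although $\nu$ is computable, $Y$ computes only approximations to $\pi^Y$, and cannot tell which nodes are permanent. Computable measures with noncomputable conditional distributions were constructed by Ackerman, Freer and Roy~\cite{AFR}.
\end{rem}

\section{Applications to Randomness}\label{sec:random}

Since $\Theta$ preserves measure, the main theorem can be read upwards as well as downwards.

\begin{cor}
Let $n\ge2$. Every $n$-random degree belongs to a sequence $(\mathbf x_i)_{i\in\mathbb Z}$ of $n$-random degrees in which each $\mathbf x_{i+1}$ is a minimal cover of $\mathbf x_i$.
\end{cor}

\begin{proof}
To go down, iterate $\Theta$. To go up, it suffices to show that every $n$-random $Y$ equals $\Theta(X)$ for some $n$-random $X$. This is a standard compactness argument.

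Let $A=\emptyset^{(n-1)}$, and let $\mathcal P_k$ be the complement of the $k$th level of a universal Martin-L\"of test relative to $A$. By (R3), the members of $\mathcal P_k$ are $n$-random, so $\Theta$ is total on $\mathcal P_k$. By compactness, the images $\Theta(\mathcal P_k)$ are uniformly $\Pi^0_1$ relative to $A$. They have measure at least $1-2^{-k}$, because $\Theta$ preserves $\mu$. Their complements form a Martin-L\"of test relative to $A$, so $Y\in\Theta(\mathcal P_k)$ for some~$k$.
\end{proof}

The degree that is covered is far from unique.

\begin{cor}
Every $2$-random degree $\mathbf x$ is a minimal cover of infinitely many degrees, any two of which join to $\mathbf x$.
\end{cor}

\begin{proof}
Let $X=\bigoplus_iX_i$ be $2$-random, and let $A_i$ be the join of the columns other than $X_i$. By van Lambalgen's theorem (see~\cite{DH}), $X_i$ is $2$-random relative to $A_i$. By Theorem~\ref{thm:rel}, $X$ is a minimal cover of some $Y_i$ that computes $A_i$. For $i\ne k$, the set $Y_i\oplus Y_k$ computes $A_i\oplus A_k\eqT X$. In particular, the degrees of the $Y_i$ are distinct.
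\end{proof}

Every $2$-random set computes a $1$-generic~\cite{Kurtz,Kautz}. This fails relative to a suitable smaller degree.

\begin{cor}
For every $2$-random $X$, there is a $2$-random $Y\ltT X$ such that $X$ computes no set that is $1$-generic or $1$-random relative to $Y$.
\end{cor}

\begin{proof}
Take $Y=\Theta(X)$. If $G_0\oplus G_1\leT X$ were $1$-generic or $1$-random relative to $Y$, then $Y\oplus G_0$ would lie strictly between $Y$ and $X$.
\end{proof}

\section{Applications to Reverse Mathematics}\label{sec:rm}

We return to the classification of~\cite{ABD}, where ``small'' means either null or meager. A problem is \emph{frequently solved} if, for each instance $A$, the class of all $Z$ such that $A\oplus Z$ computes a solution is not small. It has \emph{property} P$_1$ if this class is small for some computable instance. Spector's theorem gives rise to two $\Pi^1_2$-problems.

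\begin{stmt}
$\MIN$ is the statement ``Every set $A$ has a minimal cover.''
\end{stmt}

\begin{stmt}
$\GAP$ is the statement ``For every set $A$, there are sets $Y$ and $Z$ such that $A\leT Y$ and $Z$ is a minimal cover of $Y$.''
\end{stmt}

Thus $\GAP$ says that the Turing degrees fail to be dense in every cone. By Theorem~\ref{thm:MP}, $\MIN$ has property P$_1$ for both measure and category. By the relativization of Theorem~\ref{thm:Kumabe}, $\GAP$ is frequently solved for category. The main theorem settles the remaining case. Recall that $2\text{-}\mathsf{RAN}$ asks for a set that is $2$-random relative to a given set.

\begin{thm}
$\GAP$ is computably reducible to $2\text{-}\mathsf{RAN}$. In particular, it is frequently solved for measure, and it holds in every $\omega$-model of $2\text{-}\mathsf{RAN}$.
\end{thm}

\begin{proof}
Given $A$, let $X$ be $2$-random relative to $A$. By Theorem~\ref{thm:rel}, the sets $Y=A\oplus\Theta^A(X)$ and $Z=A\oplus X$ form a solution, and they are computable from $A\oplus X$.
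\end{proof}

The non-density of the degrees therefore has a probabilistic proof, while the existence of a minimal degree does not.

\section{Summary}

Table~\ref{tab} records the behavior of sufficiently generic and sufficiently random degrees. A degree $\mathbf x$ has the \emph{complementation property} if, whenever $\mathbf 0<\mathbf y<\mathbf x$, there is a degree $\mathbf z$ with $\mathbf y\vee\mathbf z=\mathbf x$ and $\mathbf y\wedge\mathbf z=\mathbf 0$.

\begin{table}[htbp]
\begin{tabular}{lll}
\hline
Property of the degree & Generic & Random\\
\hline
Bounds a minimal degree & no \cite{Jockusch80} & no \cite{Paris}\\
Bounds a $1$-generic degree & yes & yes \cite{Kurtz}\\
Is a minimal cover & yes \cite{Kumabe} & yes (Theorem~\ref{thm:intro})\\
Has the complementation property & yes \cite{Kumabe2} & ?\\
\hline
\end{tabular}
\caption{Typical degrees for category and for measure.}\label{tab}
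\end{table}

The last entry of the table is another question from~\cite{BDL}, and our method does not decide it.

\begin{openQuestion}
Does almost every degree have the complementation property?
\end{openQuestion}

Our proof uses $2$-randomness in full only to pass the test formed by the classes $\mathcal B_j$. Recall that a set is weakly $2$-random if it lies in no null $\Pi^0_2$ class.

\begin{openQuestion}
Is every weakly $2$-random degree a minimal cover?
\end{openQuestion}

\section*{Use of AI}

The proofs and the text of this article were produced by Claude, a large language model developed by Anthropic.

\end{document}
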